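# Weyl laws with remainder for the kinetic energy density operator and the density matrix of an atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobolev proved that the eigenvalues of the one-particle kinetic energy density operator $T$ of an atomic bound state satisfy $k^2\lambda_k\to B^2$. We prove that the number of eigenvalues above $\lambda$ is $B\lambda^{-1/2}+O(\lambda^{-3/8})$, and that $3/8$ is the best exponent valid for all bound states. For the positive ground state we obtain $\lambda_k=B^2k^{-2}+O(k^{-7/3})$. We prove the corresponding results for the one-particle density matrix.

## 1. Results

Let $N\ge2$ and $Z>0$. Let $\psi\in H^2(\mathbb R^{3N})$ be an eigenfunction, with eigenvalue $E$, of
$$\mathcal H=-\Delta+V,\qquad V(\mathbf x)=-\sum_k\frac Z{|x_k|}+\sum_{j<k}\frac1{|x_j-x_k|}.$$
We impose no symmetry. We assume throughout that $\psi$ is *rapidly decreasing*, that is, $O(|\mathbf x|^{-a})$ at infinity for every $a$. This holds for all discrete eigenvalues, where the decay is exponential.

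For $\hat x=(x_1,\dots,x_{N-1})$ put $\psi_j(\hat x,x)=\psi(x_1,\dots,x_{j-1},x,x_j,\dots,x_{N-1})$. The density matrix $\Gamma$ and the kinetic energy density operator $T$ are the operators on $L^2(\mathbb R^3)$ with kernels
$$\gamma(x,y)=\sum_{j=1}^N\int\overline{\psi_j(\hat x,x)}\psi_j(\hat x,y)\,d\hat x,\qquad \tau(x,y)=\sum_{j=1}^N\int\overline{\nabla_x\psi_j(\hat x,x)}\cdot\nabla_y\psi_j(\hat x,y)\,d\hat x .$$
Define $h\ge0$ by
$$h(x)^2=4\pi^2\sum_{j\ne k}\int_{\mathbb R^{3N-6}}|\psi|^2\Big|_{x_j=x_k=x}. \tag{1}$$
The integral is over the remaining variables, and is absent if $N=2$. Put
$$A=\frac1{6\pi^2}\int h^{3/4},\qquad B=\frac1{6\pi^2}\int h .$$

### Previous results

For exponentially decreasing $\psi$, Sobolev proved in [13] and [12], respectively, that
$$\lambda_k(T)=B^2k^{-2}+o(k^{-2}),\qquad \lambda_k(\Gamma)=A^{8/3}k^{-8/3}+o(k^{-8/3}). \tag{2}$$
For $\psi$ vanishing at the coalescence points, he proved $\lambda_k(T)=O(k^{-8/3})$ and $\lambda_k(\Gamma)=O(k^{-10/3})$ [14].

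The strongest results I know are those of Fournais and Sobolev [4]. They prove (2) under summability conditions on the density, weaker than our decay assumption, and express $A,B$ in terms of $\psi$ as above. For totally antisymmetric $\psi$, where $A=B=0$, they compute $\lim k^{8/3}\lambda_k(T)$ and $\lim k^{10/3}\lambda_k(\Gamma)$. These results give no rate in (2) when the leading coefficient is nonzero.

### New results

A *majorant* is a positive, rapidly decreasing function $M\ge|\psi|$ such that $\log M$ is Lipschitz. One example is $M(\mathbf x)=\sup_{\mathbf y}e^{-|\mathbf x-\mathbf y|}|\psi(\mathbf y)|$. Fix a majorant, and define $w$ by (1) with $M$ in place of $\psi$. Then $w$ is positive and rapidly decreasing, $\log w$ is Lipschitz, and $h\le w$.

Write $K_3=T$ and $K_4=\Gamma$. Let $\mathcal N(\lambda,K)$ be the number of eigenvalues of $K$ greater than $\lambda$.

**Theorem 1.** For $\mu\in\{3,4\}$ and all small $s>0$,
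$$\Big|\mathcal N(s^2,K_\mu)-\frac{s^{-3/\mu}}{6\pi^2}\int h^{3/\mu}\Big|\le CR(s),$$
where
$$R(s)=\int_{\mathbb R^3}\min\Big\{s^{-2/\mu}\,w\,h^{2/\mu-1},\ (w/s)^{3/(\mu+1)}\Big\}\,dx .$$

**Corollary 2.**

**(a)** For every $\psi$,
$$\mathcal N(\lambda,T)=B\lambda^{-1/2}+O(\lambda^{-3/8}),\qquad \mathcal N(\lambda,\Gamma)=A\lambda^{-3/8}+O(\lambda^{-3/10}).$$
There are eigenfunctions for which neither $O$ can be replaced by $o$.

**(b)** For every $\psi$,
$$\lambda_k(T)=B^2k^{-2}+o(k^{-9/4}),\qquad \lambda_k(\Gamma)=A^{8/3}k^{-8/3}+o(k^{-43/15}).$$

**(c)** If $\psi>0$ is the ground state of $\mathcal H$, then
$$\lambda_k(T)=B^2k^{-2}+O(k^{-7/3}),\qquad \lambda_k(\Gamma)=A^{8/3}k^{-8/3}+O(k^{-3}).$$
More generally, these formulas hold whenever $\int wh^{-1/3}<\infty$ and $\int wh^{-1/2}<\infty$, respectively.

Part (c) includes the physical ground state of helium. Its relative error $k^{-1/3}$ is that of the sharp Weyl law for elliptic operators on a compact three-manifold. The examples in (a) have $A=B=0$. We do not claim that (b) or (c) is optimal.

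The proof removes a subspace of dimension $O(R(s))$. On its complement, we bound the quadratic form of $s^{-2}K_\mu-1$ above and below by forms of Schrödinger operators, with a position-dependent relative error.

### Conventions and tools

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $s$, and $O(s^\infty)$ means $O(s^a)$ for every $a$. Put $d_0(x)=\min\{1,|x|\}$. Fix a smooth function $0\le\theta\le1$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Values of $M$, or of $w$, at points a bounded distance apart are comparable.

Besides Daubechies wavelets, the proof of Theorem 1 uses two known results.

**(E) Interior estimate** [6, Theorem 8.32]. Suppose $\Delta f+b\cdot\nabla f+cf=g$ weakly on a ball of radius $r\le2$, with $f,g,b,c$ bounded. Then $f\in C^1$, and $|\nabla f|\le C(r^{-1}\|f\|_\infty+r\|g\|_\infty)$ on the concentric ball of radius $r/2$. Here $C$ depends only on the dimension and on bounds for $b,c$.

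**(W) Local Weyl law** ([11]; see also [9] and [10, Theorem 1.2]). Let $\mathsf A$ be self-adjoint and bounded below on $L^2(\mathbb R^3)$. Suppose it acts as $-\hbar^2\Delta-Q$ on $C_0^\infty(B(0,2))$, with $Q$ real and smooth. For $\varphi\in C_0^\infty(B(0,1))$ and $0<\hbar\le\hbar_0$,
$$\Big|\operatorname{tr}\big(\varphi\,1_{(-\infty,0]}(\mathsf A)\big)-\frac1{6\pi^2\hbar^3}\int\varphi\,Q_+^{3/2}\Big|\le C\hbar^{-2}.$$
Here $C$ depends only on $\hbar_0$ and on bounds for $Q$, $\varphi$ and their derivatives. Any fixed $\hbar_0$ is allowed, since $\mathsf A$ can be multiplied by a small constant.

## 2. Regularity

Put $F=-\frac Z2\sum_k|x_k|+\frac14\sum_{j<k}|x_j-x_k|$. Then $\nabla F$ is bounded and $\Delta F=V$. Hence $\phi=e^{-F}\psi$ is a weak solution of
$$\Delta\phi+2\nabla F\cdot\nabla\phi+(|\nabla F|^2+E)\phi=0. \tag{3}$$
For a nonempty set $P\subset\{1,\dots,N\}$ let
$$D_P=\sum_{i\in P}\nabla_{x_i},\qquad d_P(\mathbf x)=\min\{1,\ |x_i|,\ |x_i-x_k|:\ i\in P,\ k\notin P\}.$$
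The first bound in (4) below is due to Fournais and Sørensen [5]. Refinements related to the second appear in [7]. We prove both.

**Lemma 3.** We have $|\nabla\psi|\lesssim M$ almost everywhere. On $\{d_P>0\}$ the derivatives $D_P^\alpha\psi$ are continuous, and
$$|D_P^\alpha\psi|\lesssim d_P^{1-|\alpha|}M\quad(|\alpha|\ge1),\qquad |D_P^\alpha\psi-\psi D_P^\alpha F|\lesssim d_P^{2-|\alpha|}M\quad(|\alpha|\ge3). \tag{4}$$

*Proof.* Fix $\mathbf x^0$ and put $M_0=M(\mathbf x^0)$. Subtract a constant from $F$ so that $F(\mathbf x^0)=0$. Let $B(\rho)$ denote the ball of radius $\rho$ about $\mathbf x^0$. By (E), $|\phi|+|\nabla\phi|\lesssim M_0$ on $B(1)$. This gives the gradient bound.

Write $D=D_P$ and $r=d_P(\mathbf x^0)/4>0$. Each summand of $F$ is either invariant under the translations generated by $D$, or has an argument of length at least $2r$ on $B(r)$. Thus $|D^\alpha\nabla F|\lesssim r^{-|\alpha|}$ on $B(r)$. We claim that
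$$|\nabla D^\alpha\phi|\lesssim r^{-|\alpha|}M_0\quad\text{on }B(4^{-|\alpha|}r). \tag{5}$$
Assume this for orders below $k=|\alpha|\ge1$, and apply $D^\alpha$ to (3). On $B(4^{1-k}r)$ the function $D^\alpha\phi$ is $O(r^{1-k}M_0)$, and it solves (3) with a right-hand side $O(r^{-k}M_0)$. Now (E) gives (5). This step is justified by first replacing the last derivative by a difference quotient.

By (3) and (5), $|\Delta\phi|\lesssim M_0$ on $B(1)$, and $|D^\beta\Delta\phi|\lesssim r^{-|\beta|}M_0$ on $B(4^{-|\beta|}r)$. Let $k=|\alpha|\ge3$ and $\vartheta=\theta(4^k|\mathbf x-\mathbf x^0|/r)$. With $\Phi$ the fundamental solution of $\Delta$ in $\mathbb R^{3N}$, we have on $B(1)$
$$\phi=\Phi*(\vartheta\Delta\phi)+\Phi*\big((1_{B(1)}-\vartheta)\Delta\phi\big)+\phi_0,$$
where $\phi_0$ is harmonic and $O(M_0)$. Apply $D^\alpha$ at $\mathbf x^0$. Let it act on $\vartheta\Delta\phi$ in the first term and on $\Phi$ in the second. This gives
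$$|D^\alpha\phi(\mathbf x^0)|\lesssim M_0\Big(r^{2-k}+\int_{cr}^1\rho^{1-k}d\rho+1\Big)\lesssim r^{2-k}M_0. \tag{6}$$

Finally, expand $D^\alpha(e^F\phi)$ into terms $e^F(D^{\alpha_1}F)\cdots(D^{\alpha_l}F)D^\beta\phi$. By (5), a term with $i$ differentiated factors is $O(r^{i-|\alpha|}M_0)$. The terms with $i=1$ are $\psi D^\alpha F$ and $e^FD^\alpha\phi$. Together with (6), this proves (4). ∎

The next lemma uses the cluster argument of [2]; compare [8].

**Lemma 4.** The function $h$ is Lipschitz, with $|\nabla h|\lesssim w$. For $x\ne0$ and $x\neq y$, derivatives of all orders of $h^2$ and $\gamma(\cdot,y)$ exist and satisfy
$$|\partial^\alpha h^2|\lesssim d_0^{-|\alpha|}(h^2+d_0^2w^2),\qquad |\partial_x^\alpha\gamma(x,y)|\lesssim\min\{d_0(x),|x-y|\}^{-|\alpha|}.$$

*Proof.* The Lipschitz bound follows from $|\nabla\psi|\lesssim M$ and the triangle inequality in $L^2$.

Consider one of the integrals in (1) for $|x-x^0|<r$, where $r=d_0(x^0)/(4N)$. Insert the identity
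$$1=\prod_{\{z,z'\}}\big[\theta+(1-\theta)\big](|z-z'|/r),$$
where the product runs over pairs among $x$ and the integration variables. Expand the product. Each resulting term $\Xi$ defines a graph whose edges are the pairs carrying $\theta$. Let $P$ be the set of particles in the component of $x$.

On the support of $\Xi$, these particles lie within $Nr$ of $x^0$ and at least $r/2$ from all other particles. Thus $d_P\gtrsim r$. Substitute $z=x+z''$ for the integration variables in $P$. Then $\partial_x$ acts on the integrand as $D_P$. For every $\beta$,
$$|D_P^\beta\Xi|\lesssim r^{-|\beta|},\qquad |D_P^\beta\psi|\lesssim r^{-|\beta|}(|\psi|+rM).$$
Leibniz's rule gives the bound for $h^2$.

For $\gamma$, use the same argument with $r=\min\{d_0(x^0),|x^0-y|\}/(4N)$. In the factor $\psi_j(\hat x,y)$ the translated cluster is $P$ without $x$. This cluster is also at distance $\gtrsim r$ from $y$, so (4) applies to both factors. ∎

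## 3. The comparison operator

Fix $\mu$ and write $K=K_\mu$. From now on $s$ is small. Since $h\le w$ and $3/(\mu+1)>2/\mu$,
$$R(s)\gtrsim s^{-2/\mu}\ge s^{-1/2}. \tag{7}$$

Let $L=\lceil s^{-1/20}\rceil$. We identify $\Lambda=[-L,L)^3$ with the torus $\mathbb T=\mathbb R^3/2L\mathbb Z^3$. For $|x|\ge L/8$ we have $w(x)=O(s^\infty)$.

Let $\chi=\theta(|x|/L)$, and let $\tilde w$ be the convolution of $w$ with a fixed nonnegative mollifier of compact support. On $\mathbb T$ define
$$W=\chi\tilde w+s,\qquad q=(W/s)^{1/(\mu+1)},\qquad p^{2\mu}=s^{-2}\chi h^2+q^{2\mu},$$
$$\varepsilon=(q/p)^{\mu+1},\qquad \ell=\frac1{\varepsilon p}.$$
Here $p$ is a local momentum, $\ell$ is the length on which it varies, and $\varepsilon$ is a local semiclassical parameter.

We have $W\asymp w+s$, $|\partial^\alpha W|\lesssim W$, and
$$1\le q\le p\lesssim (W/s)^{1/\mu},\qquad W=s\varepsilon p^{\mu+1},\qquad \ell=\frac{sp^\mu}W\lesssim1,\qquad s^{1/3}\lesssim\varepsilon\le1. \tag{8}$$
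Since $(1-\chi)h^2\le s^2\le s^2q^{2\mu}\le s^2\varepsilon p^{2\mu}$, we also have
$$(1-\varepsilon)s^2p^{2\mu}\le h^2\le s^2p^{2\mu}\quad\text{on }\Lambda. \tag{9}$$
By Lemma 4, $|\nabla(\chi h^2)|\lesssim hw\lesssim s^2p^{2\mu}/\ell$. Hence
$$|\nabla p|\lesssim p/\ell=\varepsilon p^2,\qquad|\nabla\varepsilon|\lesssim\varepsilon/\ell,\qquad|\nabla\ell|\lesssim1. \tag{10}$$
So there is $c_1\in(0,1)$ such that, on $B(y,c_1\ell(y))$, each of $p,\varepsilon,\ell$ is within a factor $2$ of its value at $y$.

Observe that $\varepsilon p^3=(W/s)p^{2-\mu}$ and $p\ge\max\{q,(h/s)^{1/\mu}\}$. Where $w\ge s$, this bounds $\varepsilon p^3$ by a constant times the integrand of $R(s)$. Elsewhere $\varepsilon p^3\lesssim1$, and $L^3\lesssim R(s)$. Using also (9), we obtain
$$\int_{\mathbb T}\varepsilon p^3\lesssim R(s),\qquad \int_{\mathbb T}p^3=s^{-3/\mu}\int_{\mathbb R^3}h^{3/\mu}+O(R(s)). \tag{11}$$

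**Lemma 5.** For each fixed $C_1\in\mathbb R$, the number of negative eigenvalues of $-\Delta-(1+C_1\varepsilon)p^2$ on $\mathbb T$ is $\frac1{6\pi^2}\int_{\mathbb T}p^3+O(R(s))$.

*Proof.* We use Ivrii's rescaling technique [9]. First we smooth the potential at the nucleus. Put $r_0=c_1/p(0)\le c_1\ell(0)$ and $\theta_0=\theta(|x|/r_0)$, and define
$$f_\pm=(1\pm C_2\varepsilon)p^2,\qquad Q_\pm=\theta_0f_\pm(0)+(1-\theta_0)f_\pm .$$
On $B(0,r_0)$ we have $|p^2-p(0)^2|\lesssim\varepsilon p^2$ by (10). So for a large fixed $C_2$,
$$Q_-<(1+C_1\varepsilon)p^2<Q_+,\qquad Q_\pm=p^2+O(\varepsilon p^2).$$
By the min–max principle it suffices to count the nonpositive eigenvalues of $-\Delta-Q_\pm$.

The function $\rho=\min\{\ell,|x|+r_0\}$ is Lipschitz uniformly in $s$. By (10), so is $1/p$. Thus $1/p\lesssim r_0+|x|$, and therefore $p\rho\gtrsim1$.

For $|x|\ge r_0/2$ we have $\rho\lesssim d_0$. There, Lemma 4 and (8)–(9) give, for $|\alpha|\ge2$,
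$$|\partial^\alpha h^2|\lesssim s^2p^{2\mu}\big(d_0^{-|\alpha|}+d_0^{2-|\alpha|}\ell^{-2}\big)\lesssim s^2p^{2\mu}\rho^{-|\alpha|}.$$
Together with (10), this yields $|\partial^\alpha Q_\pm|\lesssim p^2\rho^{-|\alpha|}$ on all of $\mathbb T$, for every $\alpha$.

Take a Whitney partition of unity $\sum\varphi_i=1$ with $\varphi_i\in C_0^\infty(B(y_i,r_i))$, where $r_i=c\rho(y_i)$ and $c$ is small. We arrange that $|\partial^\alpha\varphi_i|\lesssim r_i^{-|\alpha|}$ and that the doubled balls have bounded overlap.

For each $i$, realize $-\Delta-Q_\pm$ on the fundamental cube centred at $y_i$, and extend it by the identity on the complement. Rescale by $r_i$ and divide by $p(y_i)^2$. Then (W) applies uniformly, with $\hbar=1/(p(y_i)r_i)\lesssim1$. The errors sum to
$$\sum_i O\big(p(y_i)^2r_i^2\big)\lesssim\int_{\mathbb T}\frac{p^2}\rho\le\int_{\mathbb T}\varepsilon p^3+\int_{\mathbb T}\frac{p^2}{|x|}\lesssim R(s).$$
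Here the last integral is $O(s^{-2/\mu})$ by (8). Finally, $(Q_\pm)_+^{3/2}=p^3+O(\varepsilon p^3)$, and (11) completes the proof. ∎

## 4. A subspace of small codimension

Let $m$ be a large absolute integer, fixed in Section 5. Periodizing the tensor-product Daubechies basis [1] gives an orthonormal basis of $L^2(\mathbb T)$. It consists of $(2L)^3$ scaling functions and the wavelets
$$g_I(x)=a_I^{-3/2}g\big((x-y_I)/a_I\big),\qquad a_I\in\{1,\tfrac12,\tfrac14,\dots\},\quad y_I\in a_I\mathbb Z^3\cap\Lambda .$$
Here $g$ runs over seven real $C^6$ functions, each orthogonal to all polynomials of degree $<m$. The support of $g_I$ lies in $B_I=B(y_I,C_0a_I)$, with $C_0\ge1$ fixed.

Write $p_I,\varepsilon_I,\ell_I$ for the values at $y_I$, and put $z_I=a_Ip_I$. Call $I$ *good* if both of the following hold:

* **(G1)** $a_I\le s^{1/10}d_0(y_I)$ or $a_I<s^3$.
* **(G2)** $a_I\le(c_1/C_0)\,\varepsilon_I^{2/3}\ell_I$.

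For good $I$ we have $a_I\le s^{1/10}$ and $\varepsilon_Iz_I^3\le1$. Moreover, $p\asymp p_I$, $\varepsilon\asymp\varepsilon_I$ and $\ell\asymp\ell_I$ on $B_I$. Let $\mathcal W$ be the closed span of the good wavelets.

**Lemma 6.** The codimension of $\mathcal W$ in $L^2(\mathbb T)$ is $O(R(s))$.

*Proof.* The scaling functions and the wavelets violating (G1) number
$$O\big(L^3s^{-3/10}+s^{-3/10}|\log s|\big)=O(s^{-9/20}).$$
This is $O(R(s))$ by (7).

By (10), the function $\beta=\varepsilon^{2/3}\ell$ is Lipschitz uniformly in $s$. If $I$ violates (G2), then $\beta\le Ca_I$ on the cube $y_I+[0,a_I)^3$. Summing over dyadic $a$, the number of such $I$ is at most
$$7\sum_a a^{-3}|\{\beta\le Ca\}|\lesssim\int\beta^{-3}=\int\varepsilon p^3\lesssim R(s).\qquad∎$$

Let $u=\sum c_Ig_I\in\mathcal W$. It has mean zero, so on $\mathbb T$ we can define
$$v_0=u,\qquad v_2=(-\Delta)^{-1}u,\qquad v_4=\Delta^{-2}u,\qquad v_i=\nabla v_{i+1}\quad(i=-1,1,3).$$
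The inverses are taken with mean zero, and $v_{-1}$ is used only when $u\in H^1$. Put
$$U_i=p^iv_i,\qquad t_i=\int|U_i|^2,\qquad e_i=\int\varepsilon|U_i|^2 .$$
Errors will be measured by
$$\mathcal E=\sum_I\varepsilon_I\big(z_I^{3/2}+z_I^{2\mu+5/2}\big)|c_I|^2 .$$
This sum is finite, since $z_I$ is bounded for fixed $s$. Also define
$$X_I(x)=1+\frac{\operatorname{dist}_{\mathbb T}(x,y_I)}{a_I},\qquad \Theta_I=a_I^{-3/2}X_I^{-100},\qquad S_\nu=\sum_I|c_I|(a_Ip)^\nu\Theta_I .$$

On $\mathbb R^3$, the operators $(-\Delta)^{-1}$ and $\Delta^{-2}$ act on a wavelet by convolution with $1/(4\pi|x|)$ and $-|x|/(8\pi)$. Taylor's formula and the vanishing moments give
$$|v_i[g_I]|\lesssim a_I^{i-3/2}X_I^{1-m}\qquad(1\le i\le4). \tag{12}$$
This holds first on $\mathbb R^3$ with Euclidean distance, and then on $\mathbb T$ by periodization. In particular, $|U_i|\lesssim S_i$ for $1\le i\le4$.

**Lemma 7.** For $1\le\nu\le\mu+1$,
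$$\int\varepsilon S_\nu^2+\int\varepsilon^3S_{\mu+2}^2\lesssim\mathcal E .$$
Consequently $e_i\lesssim\mathcal E$ for $1\le i\le4$.

*Proof.* We first show that, for good $I$ and all $x\in\mathbb T$,
$$p(x)/p_I+\varepsilon(x)/\varepsilon_I\lesssim X_I(x)^4. \tag{13}$$
This is clear if $\operatorname{dist}(x,y_I)\le c_1\ell_I$. If the distance is at least $1$, then $X_I\ge s^{-1/10}$, while both ratios are $O(s^{-1/3})$ by (8).

In the remaining case, (G2) gives $X_I\gtrsim\varepsilon_I^{-2/3}$, so $\varepsilon(x)/\varepsilon_I\lesssim X_I^{3/2}$. Also $W(x)\asymp W(y_I)$, so $(p(x)/p_I)^\mu\asymp\ell(x)/\ell_I\lesssim X_I$. This proves (13).

Put $\zeta_I=a_Ip(x)$. The sum of $X_I^{-100}$ over any one scale is bounded. Hence $\sum_IX_I^{-100}(\zeta_I^{1/2}+\zeta_I^{-1/2})^{-1}\lesssim1$, and Cauchy–Schwarz gives
$$S_\nu^2\lesssim\sum_I|c_I|^2\big(\zeta_I^{2\nu-1/2}+\zeta_I^{2\nu+1/2}\big)a_I^{-3}X_I^{-100}.$$
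For $k\in\{1,3\}$ and $1\le\nu\le6$, (13) therefore yields
$$\int\varepsilon^kS_\nu^2\lesssim\sum_I\varepsilon_I^k\big(z_I^{2\nu-1/2}+z_I^{2\nu+1/2}\big)|c_I|^2 .$$
The lemma follows, using $\varepsilon_Iz_I\le1$ when $k=3$ and $\nu=\mu+2$. ∎

## 5. The quadratic form of $K$ on $\mathcal W$

We extend functions in $L^2(\mathbb T)=L^2(\Lambda)$ by zero to $\mathbb R^3$, and write $K[u]=\langle u,Ku\rangle$.

**Proposition 8.** For $u\in\mathcal W$,
$$|s^{-2}K[u]-t_\mu|\lesssim\mathcal E+s\|u\|^2 .$$

*Proof.* Let $K^0[u]=\int_\Lambda h^2|v_\mu|^2$. By (9) and Lemma 7, $|s^{-2}K^0[u]-t_\mu|\le e_\mu\lesssim\mathcal E$. It remains to compare $K$ with $K^0$. Put $\sigma=4-\mu\in\{0,1\}$.

**Step 1: reduction to matrix elements.** Let $u'$ be the part of $u$ with $a_I<s^3$. Poincaré's inequality gives $|\langle g_I,f\rangle|\lesssim a_I\|\nabla f\|_{L^2(B_I)}$. Hence $\|u'\|_{H^{-1}(\mathbb T)}\lesssim s^3\|u\|$.

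The kernel $\chi(x)\nabla_x^\sigma\psi_j$ is bounded in $L^2(d\hat x;H^1(\mathbb T))$. The kernel $(1-\chi(x))\nabla_x^\sigma\psi_j$ has $L^2$ norm $O(s^\infty)$. Thus $K[u']\lesssim s^6\|u\|^2$.

By (12), the wavelets of scale $a$ contribute $O(a^\mu\|u\|)$ to $\|v_\mu\|$. So $K^0$ is uniformly bounded on $\mathcal W$, and $K^0[u']\lesssim s^6\|u\|^2$. Discarding $u'$ therefore changes both forms by $O(s^3\|u\|^2)$.

At most $s^{-10}$ indices remain. We shall prove that, for good $I,J$ with $s^3\le a=a_I\le b=a_J$, the matrix elements satisfy
$$|K_{IJ}-K^0_{IJ}|\lesssim(ab)^\mu\int_{\mathbb T}\big(bhW+b^2W^2\big)\Theta_I\Theta_J+s^{13}. \tag{14}$$
Multiply (14) by $|c_I||c_J|$ and sum. Since $h\le sp^\mu$ and $W=s\varepsilon p^{\mu+1}$, the result is at most a constant times
$$s^2\int\big(\varepsilon S_\mu S_{\mu+1}+\varepsilon^2S_\mu S_{\mu+2}\big)+s^3\|u\|^2\lesssim s^2\mathcal E+s^3\|u\|^2,$$
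by Cauchy–Schwarz and Lemma 7. So (14) implies the proposition.

Below, a quantity is called *negligible* if it is $O(s^{cm-C})$ with absolute constants $c,C>0$. We fix $m$ so large that all such quantities are $O(s^{13})$.

**Step 2: distant wavelets.** Suppose $|y_I|>L/4$. Then $K[g_I]=O(s^\infty)$, and $K^0[g_I]$ is negligible by (12) and the decay of $h$. By Cauchy–Schwarz, both matrix elements are negligible. The same applies to $J$, so we may assume $|y_I|,|y_J|\le L/4$.

Put $G_I=\nabla^\sigma g_I$ and $\Psi_jG=\int\psi_j(\cdot,x)G(x)\,dx$. Integration by parts gives
$$K_{IJ}=\sum_j\langle\Psi_jG_I,\Psi_jG_J\rangle=\iint\gamma(x,y)\,G_I(x)\cdot G_J(y)\,dx\,dy .$$

Suppose $|y_I-y_J|>s^{-1/1000}b$. By (G1), $\min\{d_0(x),|x-y|\}\gtrsim s^{-1/1000}a$ on $B_I\times B_J$. Taylor's formula in $x$ and Lemma 4 give $K_{IJ}=O(s^{m/1000})$. At every point, one of $X_I,X_J$ is $\gtrsim s^{-1/1000}$, so $K^0_{IJ}$ is also negligible by (12). We may therefore assume
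$$|y_I-y_J|\le s^{-1/1000}b. \tag{15}$$

**Step 3: extracting the cusps.** Fix $j$ and $\hat x$. Define $M_j$ from $M$ as $\psi_j$ is defined from $\psi$. Put
$$x_0=0,\qquad \kappa_0=-Z/2,\qquad \kappa_k=1/4\quad(k\ge1),$$
$$M_*=M_j(\hat x,y_I),\qquad d(x)=\min\{1,|x-x_0|,\dots,|x-x_{N-1}|\}.$$
Define
$$r(x)=\psi_j(\hat x,x)-\sum_{k\ge0:\ |x_k-y_I|\le1}\kappa_k\,\psi_j(\hat x,x_k)\,|x-x_k| .$$
Apply the second estimate in (4) with $P=\{j\}$. For $x\in B_I$ and $k$ in the sum, $|\psi_j(\hat x,x)-\psi_j(\hat x,x_k)|\lesssim M_*|x-x_k|$. For the other $k$, we have $|x-x_k|\ge\frac12$. It follows that
$$|\partial^\alpha r|\lesssim M_*d^{2-|\alpha|}\quad\text{on }B_I,\qquad|\alpha|\ge3 .$$
We claim that
$$\Big|\int rG_I\Big|\lesssim M_*a^{\mu-1/2}\big(1+d(y_I)/a\big)^{2-m}. \tag{16}$$
If $d(y_I)\ge2C_0a$, this follows from Taylor's formula of order $m$ and $\|G_I\|_1\lesssim a^{3/2-\sigma}$.

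Otherwise, note that $r$ is Lipschitz and is smooth off finitely many points, with $|\nabla^2r|+|\nabla^3r|\lesssim M_*/d$. Integrating by parts outside small balls about these points shows that $r\in W^{3,1}(B_I)$. By Poincaré's inequality, there is a quadratic polynomial $\Pi$ with
$$\|r-\Pi\|_{L^1(B_I)}\lesssim a^3\|\nabla^3r\|_{L^1(B_I)}\lesssim M_*a^5 .$$
Since $\|G_I\|_\infty\lesssim a^{-3/2-\sigma}$, (16) follows.

Next, $\frac14|\cdot|*G_I=-2\pi\nabla^\sigma\Delta^{-2}g_I$ on $\mathbb R^3$. Let $f_I$ be $\nabla^\sigma\Delta^{-2}g_I$ times the indicator of $\{|x-y_I|\le1\}$. By (12), $f_I-v_\mu[g_I]$ is uniformly negligible on $\Lambda$.

By (G1) and (12), the contribution of the nuclear cusp $k=0$ to $\Psi_jG_I$ is negligible in $L^2(d\hat x)$. So is the right side of (16) on the set where $d(y_I)=d_0(y_I)$. Off that set, assign $\int rG_I$ to an index $k\ge1$ with $d(y_I)=|x_k-y_I|$. Thus, up to a negligible error in $L^2(d\hat x)$,
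$$\Psi_jG_I=\sum_{k=1}^{N-1}Y_{Ijk},$$
where $Y_{Ijk}$ vanishes for $|x_k-y_I|>1$ and
$$Y_{Ijk}=-2\pi\,\psi_j(\hat x,x_k)f_I(x_k)+O\big(a^{\mu+1}M_j(\hat x,x_k)\Theta_I(x_k)\big). \tag{17}$$
The same holds for $J$, with $b$ in place of $a$.

**Step 4: the inner products.** In the terms with the same $k$, integrate first over all variables except $x_k$. Using (1), (17), Cauchy–Schwarz and $|f_I|\lesssim a^\mu\Theta_I$, we get
$$\sum_{j,k}\langle Y_{Ijk},Y_{Jjk}\rangle=\int h^2f_I\cdot f_J+O\Big((ab)^\mu\int\big((a+b)hw+ab\,w^2\big)\Theta_I\Theta_J\Big).$$
The first term equals $K^0_{IJ}$ up to a negligible error. The second is allowed in (14).

Now let $k\ne k'$, which requires $N\ge3$. On the support of $Y_{Ijk}\cdot Y_{Jjk'}$, both $x_k$ and $x_{k'}$ lie within distance $2$ of $y_I$. Replacing $x_k$ by $y_I$ and $x_{k'}$ by any point of $B(y_I,1)$ changes $M$ by a bounded factor. Average over that point. It follows that the integral of $M_j(\hat x,x_k)M_j(\hat x,x_{k'})$ over the variables other than $x_k,x_{k'}$ is $O(w(y_I)^2)$. Since $\|\Theta_I\|_1\lesssim a^{3/2}$,
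$$|\langle Y_{Ijk},Y_{Jjk'}\rangle|\lesssim(ab)^{\mu+3/2}w(y_I)^2 .$$
On $B(y_I,a)$ we have $\Theta_I\gtrsim a^{-3/2}$. By (15), we also have $\Theta_J\gtrsim b^{-3/2}s^{1/10}\ge b^{-1/2}$ there. Hence
$$(ab)^{3/2}w(y_I)^2\lesssim b^2\int W^2\Theta_I\Theta_J .$$
These terms are therefore also allowed in (14). ∎

## 6. Proof of Theorem 1

If $p$ were constant, then $t_i=\sum_\xi(p/|\xi|)^{2i}|\hat u(\xi)|^2$ would be convex in $i$. Then $t_\mu-t_0$ would lie between $\mu(t_0-t_{-1})$ and $\mu(t_4-t_3)$, which are Schrödinger forms up to sign. For variable $p$, we use the surplus in these inequalities to absorb the errors. Put
$$\delta_i=\|U_{i+1}-U_{i-1}\|^2\quad(0\le i\le3),\qquad \mathcal S=\delta_1+\delta_{\mu-1}.$$
By Lemma 7,
$$e_0\le2\delta_1+2e_2\lesssim\mathcal S+\mathcal E. \tag{18}$$

**Lemma 9.** For every $\eta>0$ there is $C_\eta$, independent of $s$, such that for $u\in\mathcal W$
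$$\mathcal E\le\eta\,\mathcal S+C_\eta\min\{e_0,e_4\}.$$

*Proof.* Write $\|\cdot\|_I$ for the norm in $L^2(B_I)$. Integration by parts gives $c_I=\int g_I^{(i)}\cdot v_i$ for $0\le i\le4$, where the $g_I^{(i)}$ are, in order,
$$g_I,\quad\nabla g_I,\quad-\Delta g_I,\quad-\nabla\Delta g_I,\quad\Delta^2g_I .$$
Hence
$$|c_I|\lesssim z_I^{-i}\|U_i\|_I. \tag{19}$$

For large $z_I$ we need a better bound. Since $v_{\mu-2}=-\Delta v_\mu$,
$$v_\mu=p^{-\mu}(U_\mu-U_{\mu-2})+(p^{-2}-p_I^{-2})v_{\mu-2}-p_I^{-2}\Delta v_\mu .$$
On $B_I$ we have $|p^{-2}-p_I^{-2}|\lesssim p_I^{-2}\varepsilon_Iz_I\le p_I^{-2}z_I^{-2}$. Pair the identity with $g_I^{(\mu)}$, and move the last Laplacian onto $g_I^{(\mu)}$. This gives
$$|c_I|\lesssim z_I^{-\mu}\|U_\mu-U_{\mu-2}\|_I+z_I^{-\mu-2}\big(\|U_{\mu-2}\|_I+\|U_\mu\|_I\big).$$
Using $\varepsilon_Iz_I^3\le1$ again, we obtain
$$\varepsilon_Iz_I^{2\mu+5/2}|c_I|^2\lesssim z_I^{-1/2}\|U_\mu-U_{\mu-2}\|_I^2+\varepsilon_Iz_I^{-3/2}\big(\|U_{\mu-2}\|_I^2+\|U_\mu\|_I^2\big). \tag{20}$$

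Each point $x$ lies in boundedly many $B_I$ of each scale, and $z_I\asymp a_Ip(x)$ for these $I$. Sums over scales are therefore geometric. For $D\ge1$, split $\mathcal E$ into three parts.

* By (20), the terms with $z_I>D$ contribute $\lesssim D^{-1/2}(\delta_{\mu-1}+e_{\mu-2}+e_\mu)$.
* By (19) with $i=0$, the terms with $z_I<1/D$ contribute $\lesssim D^{-3/2}e_0$.
* By (19) with $i=0$ or $i=4$, the other terms contribute at most $C_D\min\{e_0,e_4\}$.

Lemma 7 and (18) now give
$$\mathcal E\le CD^{-1/2}(\mathcal S+\mathcal E)+C_D\min\{e_0,e_4\},$$
with $C$ independent of $D$. Choose $D$ large. ∎

**Approximate convexity.** For odd $i$ we have $v_{i-1}=-\operatorname{div}v_i$ and $\nabla v_{i+1}=v_i$. For even $i$ we have $v_{i-1}=\nabla v_i$ and $-\operatorname{div}v_{i+1}=v_i$. In either case, one integration by parts and (10) give
$$\langle U_{i+1},U_{i-1}\rangle=\int p^{2i}\,\overline{v_{i+1}}\cdot v_{i-1}=t_i+O\Big(\int\varepsilon|U_i||U_{i+1}|\Big).$$
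For $i=0$ there is no error term. By Lemma 7,
$$(t_{i+1}-t_i)-(t_i-t_{i-1})=\delta_i+O(\mathcal E)\qquad(0\le i\le3).$$
Write $t_\mu-t_0=\sum_{i=1}^\mu(t_i-t_{i-1})$. Comparing each difference with $t_4-t_3$, and then with $t_0-t_{-1}$, we obtain
$$t_\mu-t_0\le\mu(t_4-t_3)-\mathcal S+C\mathcal E, \tag{21}$$
$$t_\mu-t_0\ge\mu(t_0-t_{-1}+\delta_0)+\mathcal S-C\mathcal E\qquad(u\in H^1). \tag{22}$$
By (8) and (18), $st_0\lesssim s^{2/3}(\mathcal S+\mathcal E)$. So for small $s$, Proposition 8 gives
$$|s^{-2}K[u]-t_\mu|+st_0\le\tfrac12\mathcal S+C\mathcal E. \tag{23}$$

**Upper bound for the form.** For $u\in\mathcal W$ put $f=p^3v_4\in H^1(\mathbb T)$. Then
$$t_4=\int p^2|f|^2,\qquad e_4=\int\varepsilon p^2|f|^2,\qquad \nabla f=U_3+O(\varepsilon|U_4|).$$
Thus $\|\nabla f\|^2\le t_3+C\mathcal E$. Combining (21), (23) and Lemma 9 with a small $\eta$, we get
$$s^{-2}K[u]-(1-s)\|u\|^2\le\mu\int\big((1+C\varepsilon)p^2|f|^2-|\nabla f|^2\big). \tag{24}$$

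**Lower bound for the form.** For $u\in\mathcal W\cap H^1$ put $f=u/p$. Then
$$t_0=\int p^2|f|^2,\qquad e_0=\int\varepsilon p^2|f|^2,\qquad \nabla f=U_{-1}+O(\varepsilon|U_0|).$$
Since $|U_{-1}|\le|U_1|+|U_1-U_{-1}|$,
$$t_{-1}\le\|\nabla f\|^2+C\int\varepsilon|U_0||U_{-1}|\le\|\nabla f\|^2+\delta_0+C(e_0+\mathcal E).$$
Combining (22), (23) and Lemma 9, we get
$$s^{-2}K[u]-\|u\|^2\ge\mu\int\big((1-C\varepsilon)p^2|f|^2-|\nabla f|^2\big). \tag{25}$$

**Counting.** Let $n_\pm$ be the number of negative eigenvalues of $-\Delta-(1\pm C\varepsilon)p^2$ on $\mathbb T$, with the constants from (24) and (25). Put $K^\Lambda=1_\Lambda K1_\Lambda$. Since $\psi$ and $\nabla\psi$ are rapidly decreasing, $\|K-K^\Lambda\|=O(s^\infty)$. Hence
$$\mathcal N(s^2,K)\le\mathcal N(s^2-s^3,K^\Lambda).$$

Intersect $\mathcal W$ with the spectral subspace of $K^\Lambda$ above $s^2-s^3$. On this intersection the left side of (24) is positive for $u\neq0$. The map $u\mapsto p^3v_4$ is linear and injective, so the intersection has dimension at most $n_+$.

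Conversely, let $\mathcal F$ be the negative spectral subspace of $-\Delta-(1-C\varepsilon)p^2$. By (25), $K[u]>s^2\|u\|^2$ for every nonzero $u\in(p\mathcal F)\cap\mathcal W$. Therefore
$$n_--\operatorname{codim}\mathcal W\le\mathcal N(s^2,K)\le n_++\operatorname{codim}\mathcal W .$$
Lemmas 5 and 6, together with (11), prove Theorem 1. ∎

## 7. Proof of Corollary 2

We use the following inversion. Suppose $\mathcal N(\lambda)=c\lambda^{-\alpha}+O(\lambda^{-\beta})$ with $c>0$ and $0<\beta<\alpha$. Since $\mathcal N(\lambda_k)<k\le\mathcal N(\lambda_k-0)$,
$$\lambda_k=(c/k)^{1/\alpha}\big(1+O(k^{\beta/\alpha-1})\big). \tag{26}$$
The same implication holds with $o$ in place of $O$.

**The estimates in (a).** Use $R(s)\le s^{-3/(\mu+1)}\int w^{3/(\mu+1)}$ and $s=\sqrt\lambda$.

**Part (b).** If $h\equiv0$, then (a) gives $\lambda_k(T)=O(k^{-8/3})$ and $\lambda_k(\Gamma)=O(k^{-10/3})$, which suffices.

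Otherwise we use [3, Theorem 1.4]: near a point where $x_j=x_k$ and no other collision occurs, $\psi=\xi+|x_j-x_k|\eta$ with $\xi,\eta$ real analytic. So the restriction of $\psi$ to $\{x_j=x_k\}$ is analytic off finitely many subspaces of codimension three. The complement of these subspaces is connected. Thus this restriction is either identically zero or nonzero almost everywhere.

Consequently $h>0$ almost everywhere. Dominated convergence gives $R(s)=o(s^{-3/(\mu+1)})$, and (26) proves (b).

**Part (c).** The stated integrability conditions give $R(s)=O(s^{-2/\mu})$, and (26) applies. If $\psi>0$, then Harnack's inequality [6, Theorem 8.20] and (E), applied to (3), give $|\nabla\psi|\lesssim\psi$ uniformly. Hence $M=\psi$ is a majorant. For this choice $w=h$, and both integrals converge.

**Optimality in (a).** We use [4, Theorem 1.2], whose hypotheses hold for every rapidly decreasing, totally antisymmetric eigenfunction. For $N=2$, it states that $\lim k\lambda_k(T)^{3/8}$ and $\lim k\lambda_k(\Gamma)^{3/10}$ exist and are positive constants times
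$$\int_{\mathbb R^3}\int_{\mathbb S^2}|\omega\cdot\nabla_{x_2}\psi(x,x)|^{\nu}\,d\omega\,dx,$$
with $\nu=3/4$ and $\nu=3/5$, respectively. For such $\psi$ we have $A=B=0$. It therefore suffices to find one for which this gradient is nonzero when $x\ne0$.

Consider the sector of antisymmetric functions invariant under simultaneous orthogonal transformations of $x_1,x_2$. Such functions depend only on $|x_1|$, $|x_2|$ and $|x_1-x_2|$. If continuous, they vanish on $\{|x_1|=|x_2|\}$.

By the HVZ theorem, the essential spectrum of $\mathcal H$ starts at $-Z^2/4$. The Slater determinant of the hydrogenic $1s$ and $2s$ orbitals lies in the sector and has energy $-5Z^2/16+O(Z)$. So for large $Z$ the sector has a real lowest eigenfunction $\psi$, and its eigenvalue is discrete.

The function $\operatorname{sgn}(|x_1|-|x_2|)|\psi|$ lies in the same sector and has the same energy. We may therefore assume $\psi\ge0$ on the connected set $\Omega=\{|x_1|>|x_2|\}$. By Harnack's inequality, the $C^1$ solution $\phi$ of (3) is positive on $\Omega$.

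For $x\ne0$, the point $(x,x)$ is a smooth boundary point of $\Omega$ at which $\phi=0$. Hopf's lemma [6, Lemma 3.4] gives $\nabla\phi(x,x)\ne0$. Hence $\nabla\psi(x,x)=e^F\nabla\phi(x,x)\ne0$. Antisymmetry gives $\nabla_{x_1}\psi=-\nabla_{x_2}\psi$ at this point, so $\nabla_{x_2}\psi(x,x)\ne0$. ∎
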